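\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Bsp}{\mathcal B_{\mathrm{sp}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\ball}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

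\title{Universal Correlation Factors and Spectral Barron Regularity of Arbitrary Order for Coulombic Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
After division by a cut-off Jastrow factor, the eigenfunctions $\psi$ of an $N$-electron Coulomb Hamiltonian lie in the spectral Barron spaces $\Bsp^s(\R^{3N})$ for $s<2$, and no single state-independent factor reaches $s=2$. We show that finitely many factors reach every order. For each $s$ there are bounded Lipschitz functions $J_1,\dots,J_M$, independent of the state and of its energy, such that
\[
\psi=J_1\phi_1+\dots+J_M\phi_M,\qquad \phi_i\in\Bsp^s(\R^{3N}).
\]
Moreover, for each $n$ we have $\psi(x)=\Psi(x,\theta(x))$ with $\Psi\in\Bsp^s$ for all $s<n+1$, where $\theta$ consists of polynomially many universal functions, each depending on at most $n$ collision variables. The first new order is obtained explicitly: the quotient of $\psi$ by one three-body Jastrow factor is a $\Bsp^s$ function of the positions and the interparticle distances for every $s<3$. Two-electron ions show that no universal factor gives $s=3$ in these variables.
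\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Consider $N\ge1$ electrons and $L\ge 1$ nuclei with charges $Z^\ell>0$, fixed at distinct points $R^\ell\in\R^3$. The electronic Hamiltonian
\begin{equation}\label{eq:H}
H=-\Delta+V,\qquad
V(x)=-\sum_{i=1}^N\sum_{\ell=1}^L\frac{Z^\ell}{|x^i-R^\ell|}+\sum_{i<j}\frac1{|x^i-x^j|},
\end{equation}
is self-adjoint on $L^2(\R^{3N})$ with domain $H^2(\R^{3N})$. Its eigenfunctions are singular where particles meet, which limits the accuracy of smooth trial functions. The usual remedy is to build the singularities into the ansatz by means of \emph{universal} functions, that is, functions depending neither on the eigenfunction nor on the eigenvalue.

In the spectral Barron scale, the effect of one universal factor is completely known. It raises the range of regularity from $s<1$ to $s<2$ \cite{Ehr,MY}, and it cannot do more \cite{MY}. We ask whether this is a limit on what a finite amount of universal information can achieve, or only a limit of the ansatz $\psi=e^F\phi$.

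It is only a limit of the ansatz. Our main result is that, for \emph{every} $s\ge0$, there are finitely many universal Lipschitz factors such that each eigenfunction has the form
\begin{equation}\label{eq:intro}
\psi=\sum_{i=1}^MJ_i\phi_i,\qquad \phi_i\in\Bsp^s(\R^{3N}).
\end{equation}
The identity is exact and global, and it covers collisions of any number of particles.

\subsection{State of the art}

Kato \cite{Kato} proved that eigenfunctions are locally Lipschitz and derived the cusp conditions. Fournais, M.~and T.~Hoffmann-Ostenhof and S\o rensen found a universal factor with a $C^{1,1}$ quotient and showed that this is optimal \cite{FHHS05}. They also proved that, where exactly one pair collides, $\psi=\psi^{(1)}+|y|\psi^{(2)}$ with analytic coefficients, $y$ being the collision variable \cite{FHHS09}. This is the local prototype of \eqref{eq:intro}. At the triple collision of a two-electron atom one has instead Fock's expansion, which contains logarithms \cite{Fock,Morgan}. For general collisions, derivatives of all orders have been estimated with weights that vanish on the collision set \cite{ACN,AMN,FS}. Mixed Sobolev regularity of explicitly correlated wave functions is treated in \cite{Ys11}.

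Fourier moment conditions entered neural-network approximation with Barron \cite{Barron}. Yserentant \cite{Ys26} showed that bound states of \eqref{eq:H} belong to $\Bsp^s$ for $s<1$. Ehrlacher \cite{Ehr} proved that their cut-off Jastrow quotients belong to $\Bsp^s$ for $s<2$. Ming and Yu \cite{MY} obtained this range independently, for all eigenvalues. They determined the sharp growth $(2-s)^{-2}$ of the norm and proved that no universal factor yields $\Bsp^2$. They also found sharp mixed Barron estimates for $\psi$ itself \cite{MYmixed}. The papers \cite{Ehr,MY} are the closest to the present one.

Several of our tools are borrowed. Interparticle distances have served as additional variables from Hylleraas \cite{Hyl} to neural wave functions \cite{Pfau}. Cancelling the squared gradient of the two-body Jastrow exponent by a second exponent is an idea of \cite{FHHS05}. Cluster partitions of unity and differentiation along collision planes come from \cite{FHHS02}. Our frequency-dependent cut-off is modelled on paraproducts \cite{Bony}. The expansion at a collision combines logarithmic profiles as in \cite{Fock,Kon} with the harmonic approximation method of Campanato and Caffarelli \cite{Caf}. Generating the profiles by repeated multiplication and integration is in the spirit of \cite{Hairer}.

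\subsection{Contributions}

\begin{enumerate}
\item We prove \eqref{eq:intro} for every $s$, every molecule and every eigenvalue (Theorem~\ref{thm:all}(a)). The coefficients depend linearly and continuously on $\psi$.
\item We prove that few-body information suffices at each order. For every $n$ we have $\psi(x)=\Psi(x,\theta(x))$ with $\Psi\in\Bsp^s$ for all $s<n+1$. Here $\theta$ has $O((NL+N^2)^n)$ universal components, each depending on at most $n$ collision variables (Theorem~\ref{thm:all}(b)).
\item We give one explicit Jastrow factor whose quotients are $\Bsp^s$ functions of positions and distances for all $s<3$ (Theorem~\ref{thm:three}). This range is optimal among all universal factors (Theorem~\ref{thm:sharp}).
\end{enumerate}
Approximation rates follow in Corollary~\ref{cor:approx}.

\section{Preliminaries}

Section~\ref{sec:barron} collects facts on Barron spaces, and Section~\ref{sec:jastrow} introduces the Jastrow factor. Throughout, $d=3N$, $\N=\{0,1,\dots\}$, and the constant $C$ may vary from line to line.

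\subsection{Spectral Barron spaces and their multipliers}\label{sec:barron}

On a Euclidean space $X$ we write $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\dd x$ and $\ang\xi=(1+|\xi|^2)^{1/2}$.

\begin{definition}
Let $s\ge0$. The Banach space $\Bsp^s(X)$ consists of the functions $u$ with $\widehat u\in L^1$ and
\[
\|u\|_{\Bsp^s}=\int\ang\xi^s|\widehat u(\xi)|\dd\xi<\infty .
\]
The space $\cM^s(X)$ consists of the functions $\int e^{ix\cdot\xi}\dd\nu(\xi)$, where $\nu$ is a complex measure with $\int\ang\xi^s\dd|\nu|<\infty$.
\end{definition}

\begin{lemma}\label{lem:barron}
\begin{enumerate}[label=(\roman*)]
\item $\Bsp^k\subset C^k_b$ for $k\in\N$, and $H^m\subset\Bsp^s$ for $m>s+\frac12\dim X$.
\item $\cM^s$ is stable under products and exponentials, and $\cM^s\cdot\Bsp^s\subset\Bsp^s$.
\item If $T$ is linear and invertible, then $\|u\circ T\|_{\Bsp^s}\le\max(1,\|T\|)^s\|u\|_{\Bsp^s}$.
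\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Fourier inversion and the Cauchy--Schwarz inequality. Part (ii) follows from $\ang{\xi+\eta}\le\sqrt2\ang\xi\ang\eta$. For (iii), a change of variables gives $\|u\circ T\|_{\Bsp^s}=\int\ang{T^T\eta}^s|\widehat u(\eta)|\dd\eta$.
\end{proof}

\subsection{Collision variables and the Jastrow factor}\label{sec:jastrow}

Let $(y_a)_{a\in\cA}$ be the collision variables $x^i-R^\ell$ and $x^i-x^j$, $i<j$. Thus $|\cA|=NL+N(N-1)/2$. Write
\[
y_a(x)=B_ax+y_a(0),\qquad r_a=|y_a|,\qquad V=\sum_{a\in\cA}\frac{c_a}{r_a}.
\]
We have $B_aB_b^T=\mu_{ab}\,\mathrm{Id}_3$ with $\mu_{ab}\in\{-1,0,1,2\}$, and $\mu_{ab}=0$ unless $a$ and $b$ share an electron. With $\mu_a=\mu_{aa}\in\{1,2\}$ we have $\Delta r_a=2\mu_a/r_a$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $f(y)=\chi(|y|)|y|$ for $y\in\R^3$, and
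\begin{equation}\label{eq:F}
F_2=\sum_{a\in\cA}\frac{c_a}{2\mu_a}f(y_a),\qquad
F_*=(1-\Delta)^{-1}|\nabla F_2|^2,\qquad F=F_2+F_* .
\end{equation}
Here $(1-\Delta)^{-1}$ is convolution with the integrable Bessel kernel. The function $F_2$ is the two-body cut-off exponent of \cite{FHHS05,Ehr}. With $w=\nabla f$,
\begin{equation}\label{eq:square}
|\nabla F_2|^2=\sum_{a,b}\frac{c_ac_b\,\mu_{ab}}{4\mu_a\mu_b}\,w(y_a)\cdot w(y_b),
\end{equation}
so $F_*$ is a sum of functions of at most three particles.

The following two known results are used in Sections~\ref{sec:models} and~\ref{sec:three} only.

\begin{theorem}\label{thm:known}
Let $\psi\in H^2(\R^d)$ satisfy $H\psi=E\psi$.
\begin{enumerate}[label=(\roman*)]
\item \textup{(\cite[Theorem 4.1]{Ehr} for $E<\inf\sigma_{\rm ess}(H)$; \cite[Theorem 1.1]{MY} for all $E$.)} We have $e^{-F_2}\psi\in\Bsp^s(\R^d)$ for $0\le s<2$.
\item \textup{(\cite[Theorem 1.1]{FHHS05}.)} Let $N=2$, with one nucleus of charge $Z$ at the origin. Set $F_3=C_0Z\,(x^1\cdot x^2)\log|x|^2$, where $C_0=\frac{2-\pi}{12\pi}$. Then $e^{-F_2-F_3}\psi$ is $C^{1,1}$ near $x=0$.
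\end{enumerate}
\end{theorem}

\section{Two model results}\label{sec:models}

The first model shows why the known obstruction at $s=2$ can be circumvented. The second identifies the next obstruction.

\subsection{A hydrogen-like state}

The counterexample of \cite{Ehr} at $s=2$ is the state $\psi(x)=x_1e^{-b|x|}$ on $\R^3$, with $b=Z/4$. Its cusp coefficient differs from that of the ground state, so one factor cannot serve both. However, separating even and odd powers of $|x|$ as in \cite{FHHS09} gives $\psi=\phi_1+f\phi_2$, where
\[
\phi_1=x_1\bigl(e^{-b|x|}+\chi(|x|)\sinh(b|x|)\bigr),\qquad
\phi_2=-x_1\,\chi(|x|/2)\,\frac{\sinh(b|x|)}{|x|}.
\]
Both are Schwartz functions, since $\phi_1=x_1\cosh(b|x|)$ near $0$. The obstruction thus disappears once a second factor, or the variable $|x|$, is allowed.

\subsection{Two-electron ions and the endpoint \texorpdfstring{$s=3$}{s=3}}

Let $N=2$, with one nucleus of charge $Z$ at the origin, and set
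\[
\Gamma(x)=(x,|x^1|,|x^2|,|x^1-x^2|)\in\R^9 .
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:odd}
For all sufficiently large $Z$ there is an eigenfunction $\psi_1$, with eigenvalue below the essential spectrum, such that $\psi_1(0)=0$ and $\nabla(e^{-F_2}\psi_1)(0)\ne0$.
\end{lemma}

\begin{theorem}[Two-electron threshold]\label{thm:sharp}
Let $Z$ and $\psi_1$ be as in Lemma~\ref{lem:odd}, and let $\psi_0$ be the ground state. There is no function $J$ such that, near $x=0$,
\[
\psi_0=J\cdot(\Phi_0\circ\Gamma),\qquad \psi_1=J\cdot(\Phi_1\circ\Gamma),\qquad \Phi_0,\Phi_1\in C^3(\R^9).
\]
In particular, this is impossible with $\Phi_0,\Phi_1\in\Bsp^3(\R^9)$.
\end{theorem}

\begin{proof}
The ground state is continuous and can be taken strictly positive \cite{RS,Simon}. If $J$ exists, then $\Phi_0(0)\neq0$. Hence $u=\psi_1/\psi_0$ equals $G\circ\Gamma$ near $0$, with $G\in C^3$. By Theorem~\ref{thm:known}(ii), $u$ is $C^1$ near $0$, and $\nabla u(0)\ne0$ by Lemma~\ref{lem:odd}. If $E_0,E_1$ are the two eigenvalues, then off the collision set
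\begin{equation}\label{eq:ratio}
\Delta u+2\nabla\log\psi_0\cdot\nabla u+(E_1-E_0)u=0 .
\end{equation}
Fix $x$ off the collision set with $(x^2,x^1)\cdot\nabla u(0)\ne0$, and let $\lambda\downarrow0$. The map $\Gamma$ is positively homogeneous of degree one, so the chain rule gives
\begin{align*}
(\nabla u)(\lambda x)&=D\Gamma(x)^T\,\nabla G(\lambda\Gamma(x))=\nabla u(0)+O(\lambda),\\
(\Delta u)(\lambda x)&=\lambda^{-1}\Delta\Gamma(x)\cdot\nabla G(\lambda\Gamma(x))
+\operatorname{tr}\bigl[D\Gamma(x)^T\,\nabla^2G(\lambda\Gamma(x))\,D\Gamma(x)\bigr]\\
&=\alpha\lambda^{-1}+\beta+O(\lambda),
\end{align*}
with constants $\alpha,\beta$. By Theorem~\ref{thm:known}(ii) there is a vector $A$, independent of $\lambda$, such that
\[
(\nabla\log\psi_0)(\lambda x)=A+2C_0Z\,\lambda\log\lambda\;(x^2,x^1)+O(\lambda).
\]
Inserting these expansions in \eqref{eq:ratio}, we find for some constant $\beta'$ that
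\[
\alpha\lambda^{-1}+\beta'+4C_0Z\,\bigl[(x^2,x^1)\cdot\nabla u(0)\bigr]\,\lambda\log\lambda=O(\lambda).
\]
All three coefficients must vanish, which contradicts the choice of $x$.
\end{proof}

The proof applies to any finite list of variables that are positively homogeneous of degree one and smooth off the collision set. This is why logarithmic variables appear in Section~\ref{sec:all}.

\section{A Fourier-resolvent argument for the range \texorpdfstring{$s<3$}{s<3}}\label{sec:three}

We now show that every order below the threshold of Theorem~\ref{thm:sharp} is attained, for all molecules.

\begin{theorem}[Jastrow quotient in positions and distances]\label{thm:three}
Let $\psi\in H^2(\R^d)$ satisfy $H\psi=E\psi$, and let $F$ be given by \eqref{eq:F}. Then
\[
e^{-F(x)}\psi(x)=\Phi_0(x)+\sum_{a\in\cA}\Phi_a\bigl(x,r_a(x)\bigr),
\]
where $\Phi_0\in\Bsp^s(\R^d)$ and $\Phi_a\in\Bsp^s(\R^{d+1})$ for every $0\le s<3$.
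\end{theorem}

\paragraph{Proof strategy.}
After conjugation by $e^F$, the only discontinuous coefficients are the fields $w(y_a)$, and they enter linearly. The resolvent applied to $w(y_a)e^{i\eta\cdot x}$ has a leading singularity proportional to $y_ar_a$, on the length scale $\ang\eta^{-1}$. This singularity is a smooth function of $(y_a,r_a)$, and subtracting it gains one power of decay in Fourier space.

\subsection{Fourier estimates for the coefficients}

\begin{lemma}\label{lem:coef}
We have $|\widehat w(k)|\le C\ang k^{-3}$ and
\begin{equation}\label{eq:what}
\widehat w(k)=-8\pi i\,k|k|^{-4}+O(|k|^{-4}),\qquad |k|\ge1 .
\end{equation}
Moreover, $U:=\Delta F_2-V\in\cM^s(\R^d)$ for all $s\ge0$, and $F_*\in\cM^s(\R^d)$ for $0\le s<2$.
\end{lemma}

\begin{proof}
The function $v=\Delta f-2/|y|$ is smooth, and $\Delta v\in C_c^\infty(\R^3)$. Hence the locally integrable function $\widehat v=-|k|^2\widehat f-8\pi|k|^{-2}$ decreases rapidly at infinity. This gives \eqref{eq:what}. It also gives the assertion on $U=\sum_a\frac{c_a}2v(y_a)$. Since $w\in L^1$, the function $\widehat w$ is bounded.

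Consider a term of \eqref{eq:square}, and let $s<2$. Suppose first that $(B_a,B_b)$ maps onto $\R^6$. Then $\ang{B_a^Tk+B_b^Tk'}^2\ge c\ang k\ang{k'}$, and the contribution to $F_*$ lies in $\cM^s$ because
\[
\iint\ang{B_a^Tk+B_b^Tk'}^{s-2}\ang k^{-3}\ang{k'}^{-3}\dd k\dd k'<\infty .
\]
Otherwise $B_a=B_b$, and the term is a function of $y_a$ alone. If $a=b$, it is a multiple of $|w|^2\in C_c^\infty(\R^3)$. If $a\neq b$, the two factors are singular at distinct nuclei. The term is then a finite sum of translates of components of $w$ multiplied by $C_c^\infty$ functions. In both cases its Fourier transform on $\R^3$ is $O(\ang k^{-3})$, and $\int\ang k^{s-5}\dd k<\infty$.
\end{proof}

\subsection{The resolvent applied to an angular coefficient}

\begin{proposition}\label{prop:lift}
Let $a\in\cA$ and $j\in\{1,2,3\}$. Suppose that $g\in\Bsp^\sigma(\R^d)$ for all $\sigma<1$. Then
\[
(1-\Delta)^{-1}\bigl[w_j(y_a)g\bigr](x)=\Phi'(x)+\Phi''(x,r_a(x)),
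\]
with $\Phi'\in\Bsp^s(\R^d)$ and $\Phi''\in\Bsp^s(\R^{d+1})$ for all $s<3$.
\end{proposition}

\begin{proof}
Write $B=B_a$ and $\mu=\mu_a$. It suffices to consider $2\le s<3$. For $(y,t)\in\R^3\times\R$ and $\lambda\ge1$, set
\[
h(y,t)=-\frac{y_j\,t}{4\mu}\chi(|y|)\chi(|t|),\qquad
h_\lambda(y,t)=\lambda^{-2}h(\lambda y,\lambda t),\qquad
p_\lambda(y)=h_\lambda(y,|y|).
\]
Define
\[
\Phi''(x,t)=(2\pi)^{-d}\int\widehat g(\eta)\,e^{i\eta\cdot x}\,h_{\ang\eta}(y_a(x),t)\dd\eta .
\]
By Fourier inversion for $h_{\ang\eta}$, this is a superposition of plane waves with frequencies $(\eta+B^Tk,\tau)$. Since $h\in C_c^\infty(\R^4)$, with $\lambda=\ang\eta$ we have
\[
\iint\ang{(\eta+B^Tk,\tau)}^s\,|\widehat{h_\lambda}(k,\tau)|\dd k\dd\tau\le C\lambda^{s-2}.
\]
The substitution $\xi=\eta+B^Tk$ at fixed $k$ and Tonelli's theorem show that $\widehat{\Phi''}\in L^1$ and $\|\Phi''\|_{\Bsp^s}\le C\|g\|_{\Bsp^{s-2}}$.

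The remaining part is
\begin{gather*}
\Phi'(x)=(2\pi)^{-d-3}\iint\widehat g(\eta)\,e^{i\eta\cdot x+ik\cdot y_a(x)}\,D(\eta,k)\dd k\dd\eta,\\
D(\eta,k)=\frac{\widehat w_j(k)}{\ang{\eta+B^Tk}^2}-\widehat{p_\lambda}(k),\qquad\lambda=\ang\eta.
\end{gather*}
Since $\Delta(y_j|y|)=4y_j/|y|$, we have $-\mu\Delta p_1-w_j\in C_c^\infty(\R^3)$. Also $\widehat{p_\lambda}(k)=\lambda^{-5}\widehat{p_1}(k/\lambda)$. Hence $|\widehat{p_\lambda}|\le C\lambda^{-5}$, and by \eqref{eq:what}
\[
\widehat{p_\lambda}(k)=-8\pi i\,\mu^{-1}k_j|k|^{-6}+O(\lambda|k|^{-6}),\qquad|k|\ge\lambda .
\]
For $|k|\ge2\lambda$, the quantity $\ang{\eta+B^Tk}$ is comparable to $|k|$, and
\[
\ang{\eta+B^Tk}^{-2}=\mu^{-1}|k|^{-2}+O(\lambda|k|^{-3}).
\]
The leading terms in $D$ therefore cancel, and $|D|\le C\lambda|k|^{-6}$. For $|k|\le2\lambda$ we have $\ang{\eta+B^Tk}\le C\lambda$, and we bound the two terms of $D$ separately. Altogether,
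\begin{align*}
\int\ang{\eta+B^Tk}^s|D|\dd k
&\le C\int_{|k|\le2\lambda}\bigl(\lambda^{s-2}\ang k^{-3}+\lambda^{s-5}\bigr)\dd k+C\lambda\int_{|k|\ge2\lambda}|k|^{s-6}\dd k\\
&\le C_s\lambda^{s-2}(1+\log\lambda).
\end{align*}
As before, this gives $\|\Phi'\|_{\Bsp^s}\le C\|g\|_{\Bsp^\sigma}$ for any $\sigma\in(s-2,1)$.
\end{proof}

\subsection{The conjugated equation}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\phi=e^{-F}\psi=e^{-F_*}(e^{-F_2}\psi)$. Theorem~\ref{thm:known}(i) and Lemmas~\ref{lem:barron} and~\ref{lem:coef} give $\phi\in\Bsp^s$ for all $s<2$. The function $F$ is bounded and Lipschitz, with $\Delta F\in L^2_{\rm loc}$. Testing the eigenvalue equation against $e^{-F}\varphi$, $\varphi\in C_c^\infty$, yields
\[
-\Delta\phi=2\nabla F\cdot\nabla\phi+(\Delta F+|\nabla F|^2-V+E)\phi .
\]
Because $\Delta F_*=F_*-|\nabla F_2|^2$, this reads $(1-\Delta)\phi=2\nabla F_2\cdot g+g_0$, where
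\[
g=\nabla\phi+\phi\nabla F_*,\qquad
g_0=2\nabla F_*\cdot\nabla\phi+(1+E+U+F_*+|\nabla F_*|^2)\phi .
\]
By the same two lemmas, $g$ and $g_0$ belong to $\Bsp^\sigma$ for all $\sigma<1$. Hence $(1-\Delta)^{-1}g_0\in\Bsp^s$ for all $s<3$. Finally, $2\nabla F_2\cdot g=\sum_a\frac{c_a}{\mu_a}w(y_a)\cdot B_ag$, and Proposition~\ref{prop:lift} applies to each term.
\end{proof}

\section{An induction over clusters for arbitrary orders}\label{sec:all}

This section proves the main result. It does not rely on Sections~\ref{sec:models} and~\ref{sec:three}.

\begin{theorem}[Barron regularity of arbitrary order]\label{thm:all}
Let $n\in\N$. There is $m\in\N$ such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item There are finitely many bounded Lipschitz functions $J_1,\dots,J_M$ on $\R^{3N}$ such that every $\psi\in D(H^m)$ can be written as
\[
\psi=\sum_{i=1}^MJ_i\phi_i,\qquad\phi_i\in\Bsp^s(\R^{3N})\quad\text{for every }0\le s<n+1 .
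\]
\item There is a bounded continuous map $\theta:\R^{3N}\to\R^P$ such that every $\psi\in D(H^m)$ can be written as
\[
\psi(x)=\Psi(x,\theta(x)),\qquad\Psi\in\Bsp^s(\R^{3N+P})\quad\text{for every }0\le s<n+1 .
\]
Here $P\le C_n|\cA|^n$, with $C_n$ depending only on $n$. Each component of $\theta$ depends on at most $n$ of the variables $y_a$. The $H^2$ and $W^{1,p}$ norms of $\theta$ on unit balls are uniformly bounded, for each $p<\infty$.
\end{enumerate}
The functions $J_i$ and $\theta$ depend only on $n$, $N$, $\chi$ and the nuclear positions. The functions $\phi_i$ and $\Psi$ depend linearly on $\psi$, and their $\Bsp^s$ norms are at most $C_s(\|\psi\|_{L^2}+\|H^m\psi\|_{L^2})$.
\end{theorem}

\begin{remark}[Scope of the hypothesis]
Every eigenfunction lies in $D(H^m)$, whether or not its eigenvalue is isolated and whatever its permutation symmetry. The theorem also applies, uniformly in $t$, to $e^{-itH}\psi$ with $\psi\in D(H^m)$. For $n=0$ we have $P=0$, and (b) is the range $s<1$ of \cite{Ys26}.
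\end{remark}

\paragraph{Proof strategy.}
We place $\psi$ in a scale of spaces that is stable under localization. Near a collision plane, the elements of this scale are smooth along the plane. In the normal variables they have an expansion in finitely many universal profiles. We cut the remainder into dyadic shells. After rescaling, each piece is a small element of the same scale and meets only collisions of lower rank, so induction applies to it. Barron norms transform well under dilations, which allows us to sum the pieces.

\subsection{Clusters and a scale of function spaces}

A subset $I\subset\cA$ is a \emph{cluster} if the affine space $\Sigma_I=\{x:y_a(x)=0\text{ for all }a\in I\}$ is non-empty. For a cluster $I$, set
\[
Y_I=\sum_{a\in I}\operatorname{Ran}B_a^T,\qquad d_I=\dim Y_I,\qquad\rk I=d_I/3 .
\]
The rank is an integer, because each $B_a$ acts identically on the three spatial coordinates. Let $\pi_I(x)\in Y_I$ be $x$ minus its orthogonal projection onto $\Sigma_I$, and let $\rho_I=|\pi_I|$. For $a\in I$ we have $y_a=B_a\pi_I$, and $(B_a)_{a\in I}$ is injective on $Y_I$. Hence $\pi_I$ is a linear function of $(y_a)_{a\in I}$. If $I'\subset I$, then $\rho_{I'}\le\rho_I$.

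When working with a fixed cluster $I$, we move the origin to a point of $\Sigma_I$. Then $r_a(x)=|B_ax|$ for $a\in I$, and $\pi_{I'}$ is the orthogonal projection onto $Y_{I'}$ for every $I'\subset I$.

In the next definition, either $I\subset\cA$ is arbitrary and $X=\R^d$, or $I$ is a cluster and $X$ is a subspace containing $Y_I$.

\begin{definition}\label{def:E}
Let $\cE^0_I(X)=L^2(X)$. The space $\cE_I^{m+1}(X)$ consists of the $u\in L^2(X)$ that satisfy
\begin{equation}\label{eq:E}
(1-\Delta)u=u_0+\sum_{j=1}^{\dim X}\partial_ju_j+\sum_{a\in I}\frac{u_a}{r_a}
\end{equation}
in the sense of distributions, with all data $u_\nu$ in $\cE_I^m(X)$. The norm of $u$ is the infimum of $(\sum_\nu\|u_\nu\|^2_{\cE^m_I})^{1/2}$ over such data.
\end{definition}

By Hardy's inequality, multiplication by $1/r_a$ is bounded from $H^1$ to $L^2$, and hence from $L^2$ to $H^{-1}$. So any data in $L^2$ determine a unique $u\in H^1$, continuously. By induction, each $\cE^m_I$ is a separable Hilbert space and $\cE^{m+1}_I\subset\cE^m_I$. All inclusions below are continuous.

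\begin{lemma}[Localization and tangential smoothness]\label{lem:E}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\cE^m_\emptyset(X)\subset H^m(X)$ and $D(H^m)\subset\cE^m_\cA(\R^d)$.
\item Let $I'\subset I$ and $\beta\in C_b^\infty(X)$. Suppose that $r_a$ is bounded away from zero on $\operatorname{supp}\beta$ for each $a\in I\setminus I'$. Then multiplication by $\beta$ is bounded from $\cE^m_I(X)$ to $\cE^m_{I'}(X)$.
\item If $I$ is a cluster and $X=Y_I\oplus W$ orthogonally, then $\cE_I^{2m+l}(X)\subset H^l(W;\cE^m_I(Y_I))$ for all $m,l\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction on $m$, using $(1-\Delta)\psi=(1+H)\psi-\sum_ac_a\psi/r_a$ for the second inclusion.

For (ii) we use the identities
\begin{equation}\label{eq:leibniz}
\begin{aligned}
(1-\Delta)(\beta u)&=\beta(1-\Delta)u-2\dv(u\nabla\beta)+u\Delta\beta,\\
\beta\,\partial_ju_j&=\partial_j(\beta u_j)-u_j\partial_j\beta .
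\end{aligned}
\end{equation}
For $a\in I\setminus I'$, we count $(\beta/r_a)u_a$ as part of the datum $u_0$. The function $\beta/r_a$ and all derivatives of $\beta$ satisfy the same hypotheses as $\beta$. Induction on $m$ gives (ii).

For (iii), write $x=(y,z)\in Y_I\oplus W$. The $r_a$, $a\in I$, do not depend on $z$, so we may differentiate \eqref{eq:E} in $z$. Starting from $\cE^1_I\subset H^1$, induction shows that $\partial_z:\cE^{m+1}_I(X)\to\cE^m_I(X)$ is bounded. It therefore suffices to treat $l=0$, which we do by induction on $m$. If $u\in\cE_I^{2m+2}(X)$, then
\[
(1-\Delta_y)u=\Bigl(u_0+\Delta_zu+\sum_{j>d_I}\partial_ju_j\Bigr)+\sum_{j\le d_I}\partial_ju_j+\sum_{a\in I}\frac{u_a}{r_a},
\]
where the first $d_I$ coordinates are those of $y$. The data of this equation lie in $\cE_I^{2m}(X)\subset L^2(W;\cE^m_I(Y_I))$. Solving it for almost every $z$ gives $u\in L^2(W;\cE_I^{m+1}(Y_I))$.
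\end{proof}

We shall apply (ii) to the partition of unity
\begin{equation}\label{eq:partition}
1=\sum_{I'\subset I}\zeta_{I'},\qquad
\zeta_{I'}=\prod_{a\in I'}\chi(r_a/\delta)\prod_{a\in I\setminus I'}\bigl(1-\chi(r_a/\delta)\bigr),\qquad\delta>0 .
\end{equation}
Multiplication by $\zeta_{I'}$ maps $\cE^m_I$ to $\cE^m_{I'}$, and $r_a\le2\delta$ on $\operatorname{supp}\zeta_{I'}$ for $a\in I'$.

\subsection{Universal profiles}

Let $I\neq\emptyset$ be a cluster. We use polar coordinates $y=\rho\omega$ on $Y_I$, with $\omega$ in the unit sphere $\mathbb S$. We call $q\in L^2_{\rm loc}(Y_I)$ \emph{log-homogeneous} of degree $k\ge-1$ and order at most $i$ if $\lambda^{-k}q(\lambda\,\cdot)$ is a polynomial in $\log\lambda$ of degree at most $i$, with coefficients in $L^2_{\rm loc}$. Equivalently,
\begin{equation}\label{eq:polar}
q(\rho\omega)=\rho^k\sum_{j=0}^i(\log\rho)^jg_j(\omega),\qquad g_j\in L^2(\mathbb S).
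\end{equation}

\begin{definition}[Profile spaces]
Let $\cQ^k_I=\{0\}$ for $k<0$, and let $\cQ^0_I$ be the space of constants. For $k\ge1$, define recursively
\begin{align*}
\cF^k_I&=\cQ_I^{k-2}+\sum_j\partial_j\cQ_I^{k-1}+\sum_{a\in I}r_a^{-1}\cQ_I^{k-1},\\
\cQ^k_I&=\{q\in H^2_{\rm loc}(Y_I):\ q\text{ is log-homogeneous of degree }k,\ \Delta q\in\cF^k_I\}.
\end{align*}
For $I=\emptyset$ we keep the constants in degree $0$ and put $\cQ^k_\emptyset=\{0\}$ otherwise.
\end{definition}

The regularity of the profiles rests on the following lemma, proved in the appendix.

\begin{lemma}\label{lem:lip}
Let $q\in H^2_{\rm loc}(Y_I)$ satisfy $\Delta q=p_0+\sum_{a\in I}p_a/r_a$, where $p_0$ is locally bounded and the $p_a$ are locally Lipschitz. Then $q$ is locally Lipschitz.
\end{lemma}

\begin{lemma}[Structure of the profiles]\label{lem:Q}
Let $I\ne\emptyset$ be a cluster and $k\ge1$.
\begin{enumerate}[label=(\roman*)]
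\item The space $\cQ^k_I$ is finite-dimensional and stable under dilations and complex conjugation. The map $\Delta:\cQ^k_I\to\cF^k_I$ is onto. Its kernel consists of the homogeneous harmonic polynomials of degree $k$.
\item Every $q\in\cQ^k_I$ is locally Lipschitz and has order at most $k-1$. Its coefficients $g_j$ in \eqref{eq:polar} are Lipschitz and belong to $H^2(\mathbb S)$.
\item Multiplication by a linear form maps $\cQ^{k-1}_I$ to $\cQ^k_I$. If $I'\subset I$ and $q\in\cQ^k_{I'}$, then $q\circ\pi_{I'}\in\cQ^k_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $k$. By Hardy's inequality, the elements of $\cF^k_I$ lie in $L^2_{\rm loc}$, and they are log-homogeneous of degree $k-2$. With $\tau=\log\rho$, we have $\Delta(\rho^kG(\tau,\omega))=\rho^{k-2}(A+T)G$, where
\[
A=\Delta_{\mathbb S}+k(k+d_I-2),\qquad T=\partial_\tau(2k+d_I-2+\partial_\tau).
\]
On polynomials in $\tau$ with values in $(\ker A)^\perp\subset L^2(\mathbb S)$, the finite sum $\sum_j(-T)^jA^{-j-1}$ inverts $A+T$. It produces coefficients in $H^2(\mathbb S)$ and does not raise the degree in $\tau$. For values in $\ker A$, the operator $T$ maps the polynomials of degree at most $i+1$ onto those of degree at most $i$.

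Hence each element of $\cF^k_I$ of order at most $i$ equals $\Delta q$ away from $0$, where $q$ is log-homogeneous of degree $k$ and order at most $i+1$, with coefficients in $H^2(\mathbb S)$. The derivatives of $q$ up to order two are square integrable near $0$, since $2(k-2)+d_I>0$. A point is removable for $H^2$ when $d_I\geq3$, so $q\in H^2_{\rm loc}$. This proves surjectivity. A harmonic log-homogeneous function is a homogeneous polynomial, as its Taylor series shows. The rest of (i) follows from the definition.

The space $\cQ^1_I$ is spanned by the linear forms and the $r_a$, $a\in I$, so its elements have order $0$. Each further step raises the order by at most one. Lemma~\ref{lem:lip} and the induction hypothesis show that $q\in\cQ^k_I$ is locally Lipschitz. By polynomial interpolation, each $g_j$ is a linear combination of restrictions to $\mathbb S$ of dilates of $q$. This proves (ii).

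Let $e$ be a linear form. We have $\Delta(eq)=e\Delta q+2\nabla e\cdot\nabla q$ and $e\,\partial_jp=\partial_j(ep)-p\,\partial_je$. With the induction hypothesis, these identities give $\Delta(eq)\in\cF^k_I$ for $q\in\cQ_I^{k-1}$. The last assertion follows by induction, because composition with $\pi_{I'}$ commutes with $\Delta$ and preserves log-homogeneity.
\end{proof}

\begin{lemma}[Few-body generation]\label{lem:few}
The space $\cQ^k_I$ is spanned by the products $p\cdot(q\circ\pi_{I'})$, where $I'\subset I$, $|I'|\le k$, $q\in\cQ^l_{I'}$ with $0\le l\le k$, and $p$ is a homogeneous polynomial of degree $k-l$ on $Y_I$.
\end{lemma}

\begin{proof}
Call this span $\cV^k$. It is contained in $\cQ^k_I$ by Lemma~\ref{lem:Q}(iii), and it contains all homogeneous polynomials of degree $k$. Let $k\geq1$ and assume the result in lower degrees. By Lemma~\ref{lem:Q}(i), it suffices to show that $\cF^k_I\subset\Delta\cV^k$.

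By induction, $\cF^k_I$ is spanned by functions of the form $v$, $\partial_jv$ or $v/r_a$, where $v=p\cdot(q\circ\pi_{I'})$ and $|I'|\le k-1$. Put $I''=I'\cup\{a\}$, choosing any $a\in I$ in the first two cases. Then $|I''|\le k$. Write the points of $Y_I$ as $(y,z)$, with $y\in Y_{I''}$ and $z\perp Y_{I''}$. Expanding $p$ in $z$ and using Lemma~\ref{lem:Q}(iii), we see that our function is a sum of terms $z^\alpha q_{-1}(y)$, with $q_{-1}\in\cF^{l}_{I''}$ and $l=k-|\alpha|\geq1$.

Choose successively $q_i\in\cQ_{I''}^{l+2i}$ with $\Delta q_i=q_{i-1}$, $i\ge0$. The finite sum $\sum_{i\ge0}\bigl((-\Delta_z)^iz^\alpha\bigr)q_i(y)$ belongs to $\cV^k$, and its Laplacian telescopes to $z^\alpha q_{-1}(y)$.
\end{proof}

\subsection{Expansion at a collision}

Fix a cluster $I\ne\emptyset$. In this subsection $\cE^m=\cE^m_I(Y_I)$, $\ball$ is the unit ball of $Y_I$, and $v_\lambda=v(\lambda\,\cdot)$. For $\gamma\in\R\setminus\mathbb Z$, put
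\[
\cQ^{<\gamma}=\bigoplus_{k<\gamma}\cQ^k_I,\qquad[v]_\gamma=\sup_{0<\lambda\le1}\lambda^{-\gamma}\|v_\lambda\|_{L^2(\ball)} .
\]
The next lemma is of a classical type. We prove it in the appendix.

\begin{lemma}[Harmonic approximation]\label{lem:harm}
Let $\gamma\notin\mathbb Z$. Suppose that $\|v\|_{L^2(\ball)}\le1$ and $\|\Delta(v_\lambda)\|_{H^{-1}(\ball)}\le\lambda^\gamma$ for $0<\lambda\le1$. Then there is a harmonic polynomial $h$ of degree less than $\gamma$, with $h=0$ if $\gamma<0$, such that $\|h\|_{L^2(\ball)}+[v-h]_\gamma\le C(\gamma,d_I)$.
\end{lemma}

\begin{proposition}[Expansion with rescaled remainder]\label{prop:exp}
Let $\gamma\notin\mathbb Z$ and $l\in\N$, with $l\ge\gamma+d_I/2$. For $u\in\cE^l$ there is a unique $\Pi_\gamma u\in\cQ^{<\gamma}$ such that $\cR_\gamma u=u-\Pi_\gamma u$ satisfies $[\cR_\gamma u]_\gamma<\infty$. The map $\Pi_\gamma$ is linear and bounded. Moreover, for every $m\in\N$ and $\beta\in C_c^\infty(Y_I)$,
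\begin{equation}\label{eq:rem}
\|\beta\,(\cR_\gamma u)_\lambda\|_{\cE^m}\le C\lambda^\gamma\|u\|_{\cE^{l+m}},\qquad0<\lambda\le1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $q\in\cQ^{<\gamma}$ be non-zero, with lowest degree $k$. Then $\|q_\lambda\|_{L^2(\ball)}\ge c\lambda^k$ for small $\lambda$, so $[q]_\gamma=\infty$. This gives uniqueness, and hence linearity.

\medskip\noindent\textbf{Step 1: existence.}
We show by induction on $l$ that $\Pi_\gamma u$ exists and that its norm and $[\cR_\gamma u]_\gamma$ are at most $C\|u\|_{\cE^l}$. If $l=0$, then $\gamma\le-d_I/2$. We take $\Pi_\gamma u=0$ and use $\|u_\lambda\|_{L^2}=\lambda^{-d_I/2}\|u\|_{L^2}$.

Let $l\ge1$. Absorbing $u$ into $u_0$ in \eqref{eq:E}, we write
\[
-\Delta u=u_0+\sum_j\partial_ju_j+\sum_a\frac{u_a}{r_a},\qquad\|u_\nu\|_{\cE^{l-1}}\le C\|u\|_{\cE^l}.
\]
The induction hypothesis applies to the data with the exponents $\gamma-1$ and $\gamma-2$. By Lemma~\ref{lem:Q}(i) there is $q\in\cQ^{<\gamma}$, of norm at most $C\|u\|_{\cE^l}$, such that
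\[
-\Delta q=\Pi_{\gamma-2}u_0+\sum_j\partial_j\Pi_{\gamma-1}u_j+\sum_a\frac{\Pi_{\gamma-1}u_a}{r_a}.
\]
Since $r_a$ is homogeneous of degree one, $v=u-q$ satisfies
\begin{equation}\label{eq:scaled}
-\Delta(v_\lambda)=\lambda^2(\cR_{\gamma-2}u_0)_\lambda+\lambda\sum_j\partial_j\bigl((\cR_{\gamma-1}u_j)_\lambda\bigr)+\lambda\sum_a\frac{(\cR_{\gamma-1}u_a)_\lambda}{r_a}.
\end{equation}
By Hardy's inequality, the right-hand side has norm at most $C\lambda^\gamma\|u\|_{\cE^l}$ in $H^{-1}(\ball)$. Lemma~\ref{lem:harm} provides a harmonic polynomial $h$, and we set $\Pi_\gamma u=q+h$. Note that \eqref{eq:scaled} also holds with $v=\cR_\gamma u$. By uniqueness, this is so for every choice of the data.

\medskip\noindent\textbf{Step 2: proof of \eqref{eq:rem}.}
We use induction on $m$, for all $\gamma$, $l$ and $\beta$ at once. Let $m=0$ and $\operatorname{supp}\beta\subset R\ball$, with $R\ge1$. For $\lambda\le1/R$, the estimate follows from the bound on $[\cR_\gamma u]_\gamma$. For $1/R\le\lambda\le1$, it follows from the bounds on $u$ and $\Pi_\gamma u$.

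Now let $u\in\cE^{l+m+1}$, and choose the data in $\cE^{l+m}$ with norms at most $C\|u\|_{\cE^{l+m+1}}$. By \eqref{eq:leibniz} and \eqref{eq:scaled}, the function $\beta(\cR_\gamma u)_\lambda$ solves an equation of the form \eqref{eq:E}. Its data are finite sums of terms
\[
\beta'\,(\cR_\gamma u)_\lambda,\qquad\lambda\beta'\,(\cR_{\gamma-1}u_\nu)_\lambda,\qquad\lambda^2\beta'\,(\cR_{\gamma-2}u_0)_\lambda,
\]
with $\beta'\in C_c^\infty$ independent of $\lambda$ and $u$. By induction, each term has $\cE^m$ norm at most $C\lambda^\gamma\|u\|_{\cE^{l+m+1}}$. This proves \eqref{eq:rem} for $m+1$.
\end{proof}

\subsection{Induction on the rank}

Fix $n\in\N$. Let $I$ be a cluster with $1\le|I|\le n$. Consider the span of the constants and of all coefficients in \eqref{eq:polar} of elements of $\cQ^1_I,\dots,\cQ^n_I$. Choose a real basis $g^1=1,g^2,\dots,g^p$ of this finite-dimensional space, and define on $Y_I$
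\begin{equation}\label{eq:features}
\vartheta_I(\rho\omega)=\bigl(\rho g^1(\omega),\dots,\rho g^p(\omega),\ \rho\log\rho\bigr).
\end{equation}
For $0\le j\le k-1$ we have
\[
\rho^k(\log\rho)^jg=(\rho g)\,(\rho\log\rho)^j\,\rho^{k-1-j}.
\]
By Lemma~\ref{lem:Q}(ii), every element of $\cQ_I^k$ with $k\le n$ is therefore a polynomial in $\vartheta_I$.

We prove both parts of Theorem~\ref{thm:all} together. To each cluster $I$ we attach a map $\Theta_I:Y_I\to\R^{P_I}$, an exponent $e_I$, and norms on functions $\Psi(x,t)$ on $X\times\R^{P_I}$, where $X\supset Y_I$.
\begin{itemize}
\item \emph{Case (a).} The components of $\Theta_I$ form a real basis of $\bigoplus_{k\le n\rk I}\cQ^k_I$, and $e_I=n\rk I$. We admit only functions $\Psi(x,t)=\sum_it_i\phi_i(x)$, and we set $\|\Psi\|_s=\sum_i\|\phi_i\|_{\Bsp^s(X)}$.
\item \emph{Case (b).} The map $\Theta_I$ lists the $\vartheta_{I'}\circ\pi_{I'}$ for all $I'\subset I$ with $1\le|I'|\le n$, and $e_I=0$. We set $\|\Psi\|_s=\|\Psi\|_{\Bsp^s(X\times\R^{P_I})}$.
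\end{itemize}
We call $\Psi$ an \emph{$I$-term} if $\|\Psi\|_s<\infty$ for all $s<n+1$ and $\Psi(x,t)=0$ whenever $\rho_I(x)>1$. Its \emph{value} is the function
\[
\Psi^\flat(x)=\Psi\bigl(x,\Theta_I(\pi_Ix)\bigr).
\]

\begin{lemma}[Dilation of terms]\label{lem:dil}
For $\lambda\ge1$ there is a linear map $\delta_\lambda$ on $I$-terms such that $(\delta_\lambda\Psi)^\flat(x)=\Psi^\flat(\lambda x)$ and, for every $\eps>0$,
\[
\|\delta_\lambda\Psi\|_s\le C_{s,\eps}\,\lambda^{s+e_I+\eps}\|\Psi\|_s .
\]
\end{lemma}

\begin{proof}
In both cases there is an invertible matrix $T_\lambda$ with $\Theta_I(\lambda y)=T_\lambda\Theta_I(y)$. In case (a), Lemma~\ref{lem:Q} gives $\|T_\lambda\|\le C_\eps\lambda^{e_I+\eps}$. In case (b), formula \eqref{eq:features} gives $\|T_\lambda\|\le C\lambda(1+\log\lambda)$. Set $\delta_\lambda\Psi(x,t)=\Psi(\lambda x,T_\lambda t)$. The support condition is preserved because $\lambda\ge1$. The estimate follows from Lemma~\ref{lem:barron}(iii), applied on $X$ in case (a) and on $X\times\R^{P_I}$ in case (b).
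\end{proof}

\begin{proposition}[Abstract decomposition]\label{prop:abstract}
Let $I$ be a cluster and $X\supset Y_I$ a subspace of $\R^d$. In each of the two cases there are $m\in\N$ and linear maps $S_{I'}$, $I'\subset I$, from $\cE^m_I(X)$ to $I'$-terms, such that
\[
u=\sum_{I'\subset I}(S_{I'}u)^\flat\quad\text{a.e.},\qquad\|S_{I'}u\|_s\le C_s\|u\|_{\cE^m_I}\quad\text{for }0\le s<n+1 .
\]
\end{proposition}

\begin{proof}
We use induction on $\rk I$. If $\rk I=0$, then $I=\emptyset$, and the claim follows from $\cE^m_\emptyset\subset H^m\subset\Bsp^{n+1}$ for large $m$. Let $\rk I\ge1$. In Steps 1--3 we take $X=Y_I$.

\medskip\noindent\textbf{Step 1: functions vanishing near the origin.}
If $I'\subset I$ has the same rank as $I$, then $Y_{I'}=Y_I$. Hence the function $\zeta_{I'}$ of \eqref{eq:partition} is supported in $\{|y|\le C\delta\}$. Fix $\delta$ with $C\delta<1/4$. If $v\in\cE^m_I(Y_I)$ vanishes on $\{|y|<1/4\}$, then
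\[
v=\sum_{\rk I'<\rk I}\zeta_{I'}v,\qquad\zeta_{I'}v\in\cE^m_{I'}(Y_I).
\]
The induction hypothesis applies to each piece. We obtain an integer $m_0$ and linear maps $S'_{I'}$ into $I'$-terms such that, for all such $v\in\cE_I^{m_0}$ and all $s<n+1$,
\begin{equation}\label{eq:shell}
v=\sum_{\rk I'<\rk I}(S'_{I'}v)^\flat,\qquad\|S'_{I'}v\|_s\le C_s\|v\|_{\cE_I^{m_0}}.
\end{equation}

\medskip\noindent\textbf{Step 2: the principal part.}
Let $K=n\rk I$ in case (a) and $K=n$ in case (b). In both cases,
\begin{equation}\label{eq:gap}
e_{I'}\le K-n\qquad\text{whenever }\rk I'<\rk I .
\end{equation}
Fix an integer $l\ge K+1+d_I/2$, put $m=m_0+l$, and let $u\in\cE^m_I(Y_I)$. By the uniqueness in Proposition~\ref{prop:exp}, $q=\Pi_\gamma u$ is the same for all $\gamma\in(K,K+1)$. Put $\chi_0(y)=\chi(2|y|)$ and $\beta(y)=\chi_0(y)-\chi_0(2y)$. For $y\ne0$,
\begin{equation}\label{eq:dyadic}
u=\chi_0q+(1-\chi_0)u+\sum_{j\ge0}v^j(2^j\,\cdot),\qquad v^j=\beta\cdot(u-q)(2^{-j}\,\cdot).
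\end{equation}

The function $\chi_0q$ is the value of an $I$-term that depends linearly and boundedly on $u$. In case (a), write $q=\sum_i\alpha_i\Theta_{I,i}$ and take $\sum_it_i\alpha_i\chi_0(y)$. In case (b), Lemma~\ref{lem:few} and the observation after \eqref{eq:features} give a polynomial $p_q$ with $q(y)=p_q(y,\Theta_I(y))$. We choose $p_q$ on a basis and extend linearly in $q$. We then take $\chi_0(y)\kappa(t)p_q(y,t)$, where $\kappa\in C_c^\infty$ equals $1$ on the bounded set $\Theta_I(\{|y|\le1\})$.

\medskip\noindent\textbf{Step 3: summation over the shells.}
The functions $(1-\chi_0)u$ and $v^j$ vanish on $\{|y|<1/4\}$, so \eqref{eq:shell} applies to them. Let $\rk I'<\rk I$ and $s<n+1$. By Lemma~\ref{lem:dil}, \eqref{eq:gap} and \eqref{eq:rem},
\[
\|\delta_{2^j}S'_{I'}v^j\|_s\le C\,2^{j(s+K-n+\eps)}\|v^j\|_{\cE_I^{m_0}}\le C\,2^{j(s+K-n+\eps-\gamma)}\|u\|_{\cE^m_I}.
\]
Since $s+K-n<K+1$, we can choose $\gamma\in(K,K+1)$ and $\eps>0$ so that the exponent is negative. Hence
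\[
S_{I'}u=S'_{I'}\bigl((1-\chi_0)u\bigr)+\sum_{j\ge0}\delta_{2^j}S'_{I'}v^j
\]
converges in every norm $\|\cdot\|_s$ with $s<n+1$, and therefore pointwise. Its sum is an $I'$-term. Let $S_Iu$ be the term of Step 2, and set the remaining $S_{I'}$ equal to zero. Then \eqref{eq:dyadic} proves the proposition for $X=Y_I$.

\medskip\noindent\textbf{Step 4: tangential variables.}
Let $X=Y_I\oplus W$, and fix an integer $l'>n+1+\frac12\dim W$. Let $u\in\cE_I^{2m+l'}(X)$, and let $\widetilde u$ be its Fourier transform in $z\in W$. Lemma~\ref{lem:E}(iii) and the Cauchy--Schwarz inequality give
\[
\int_W\ang\eta^{n+1}\|\widetilde u(\cdot,\eta)\|_{\cE^m_I(Y_I)}\dd\eta\le C\|u\|_{\cE_I^{2m+l'}(X)} .
\]
Apply the maps $S_{I'}$ just constructed to $u(\cdot,z)$, for each $z$. The decomposition and the support conditions persist, because $\pi_{I'}$ does not depend on $z$. The maps are linear and bounded, so they commute with Fourier inversion in $z$. Since $\ang{(\xi,\eta)}\le\ang\xi\ang\eta$, the resulting terms on $X$ have norm at most
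\[
\int_W\ang\eta^s\,\|S_{I'}\widetilde u(\cdot,\eta)\|_s\dd\eta\le C_s\|u\|_{\cE_I^{2m+l'}(X)} .
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that $I\subset\cA$ is not a cluster. The range of $(y_a)_{a\in I}$ is then an affine space not containing $0$, so $\max_{a\in I}r_a$ is bounded away from zero. Hence, for small $\delta$, only clusters contribute to the partition \eqref{eq:partition} formed with $\cA$. Take $m$ large enough for all clusters. By Lemma~\ref{lem:E}, $\zeta_I\psi\in\cE^m_I(\R^d)$. Translations preserve Barron norms, so Proposition~\ref{prop:abstract} gives
\[
\psi(x)=\sum_{I\text{ cluster}}\Psi_I\bigl(x,\Theta_I(\pi_Ix)\bigr),\qquad\|\Psi_I\|_s\le C_s\|\psi\|_{\cE^m_\cA},
\]
where each $\Psi_I$ is an $I$-term depending linearly on $\psi$.

In case (a), the coefficients of $\Psi_I$ vanish where $\rho_I>1$. We may therefore take as factors $J_i$ the components of the maps $\chi(\rho_I)\,\Theta_I\circ\pi_I$. They are bounded and Lipschitz by Lemma~\ref{lem:Q}(ii).

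In case (b), let $\theta$ list the maps $\chi(\rho_I)\,\vartheta_I\circ\pi_I$ for all clusters with $1\le|I|\le n$. The stated regularity follows from \eqref{eq:features}, Lemma~\ref{lem:Q}(ii) and $d_I\ge3$. Up to isometry, the space $Y_I$ with the maps $(B_a)_{a\in I}$ is determined by the matrix $(\mu_{ab})_{a,b\in I}$. For $|I|\le n$ there are finitely many such matrices, so $P\le C_n|\cA|^n$.

If $\rho_I(x)\le1$, then $\chi(\rho_{I'}(x))=1$ for all $I'\subset I$. Thus $\Theta_I(\pi_Ix)$ is a sub-list of $\theta(x)$ wherever $\Psi_I(x,\cdot)\neq0$. Split $t\in\R^P$ accordingly as $(t_I,t_I')$. Choose $\kappa_I\in C_c^\infty$ equal to $1$ on the bounded range of the remaining components of $\theta$. Then
\[
\Psi(x,t)=\sum_I\Psi_I(x,t_I)\,\kappa_I(t_I')
\]
has the required properties.
\end{proof}

\subsection{Consequences for approximation}

\begin{corollary}\label{cor:approx}
Let $H\psi=E\psi$ with $\psi\in H^2(\R^d)$ and $E<\inf\sigma_{\rm ess}(H)$.
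\begin{enumerate}[label=(\roman*)]
\item Let $k\ge1$, and let $J_1,\dots,J_M$ be the factors of Theorem~\ref{thm:all}(a) for $n=2k$. For every $K\ge1$ there are polynomials $p_i$ of degree at most $K$ such that
\[
\Bigl\|\psi-e^{-|x|^2/2}\sum_{i=1}^MJ_ip_i\Bigr\|_{H^1(\R^d)}\le CK^{1/2-k}.
\]
\item Let $\theta$ be the map of Theorem~\ref{thm:all}(b) for $n=2$. There is $\alpha>0$ such that, for every $K\ge1$, some function
\[
\psi_K(x)=e^{-\alpha\ang x}\sum_{j=1}^Kb_j\,e^{i(\xi_j\cdot x+\tau_j\cdot\theta(x))}
\]
satisfies $\|\psi-\psi_K\|_{H^2(\R^d)}\le CK^{-1/2}$. In particular, $\|(H-E)\psi_K\|_{L^2}\le CK^{-1/2}$.
\end{enumerate}
The constants do not depend on $K$.
\end{corollary}

\begin{proof}
By the exponential decay of bound states \cite[Section XIII.11]{RS}, $u=e^G\psi\in L^2$ for $G=\alpha\ang x$ and some $\alpha>0$. By \eqref{eq:leibniz},
\[
(1-\Delta)u=(1+E-V+\Delta G+|\nabla G|^2)u-2\dv(u\nabla G).
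\]
Since $\nabla G\in C_b^\infty$, Lemma~\ref{lem:E}(ii) and induction give $u\in\cE^m_\cA$ for all $m$. The proof of Theorem~\ref{thm:all} uses only this property, so it applies to $u$.

For (i), we obtain $\psi=\sum_iJ_ie^{-G}\phi_i$ with $\phi_i\in C_b^{2k}$. Hence $(-\Delta+|x|^2)^k(e^{-G}\phi_i)\in L^2$. Truncating the Hermite expansion of $e^{-G}\phi_i$ at degree $K$ leaves an error $O(K^{1/2-k})$ in $H^1$. Multiplication by $J_i$ is bounded on $H^1$.

For (ii), we use Maurey's sampling argument, as in \cite{Barron}. We have $\psi=e^{-G}\Psi(x,\theta(x))$ with $\Psi\in\Bsp^2$. The uniform local $H^2$ and $W^{1,4}$ bounds on $\theta$ give
\[
\|e^{-G}e^{i(\xi\cdot x+\tau\cdot\theta)}\|_{H^2}\le C\ang{(\xi,\tau)}^2 .
\]
Draw $(\xi,\tau)$ with density proportional to $\ang{(\xi,\tau)}^2|\widehat\Psi(\xi,\tau)|$. By Fourier inversion, $\psi$ is the expectation of a random multiple of $e^{-G}e^{i(\xi\cdot x+\tau\cdot\theta)}$ that is bounded in $H^2$. The mean of $K$ independent copies has mean square error at most $C/K$ in $H^2$.
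\end{proof}

\section{Conclusion}

The threshold $s=2$ belongs to the ansatz with one factor and a quotient depending on positions only. With distances as additional variables, one explicit factor gives every $s<3$, and no universal factor gives more. With finitely many universal factors, or with polynomially many universal few-body variables, every order is reached.

Several quantitative questions remain open. We have not estimated the least possible number $M$ of factors, nor the dependence of the norm bounds on $N$. We do not claim that the order $n+1$ in Theorem~\ref{thm:all}(b) is optimal. Finally, the higher profiles are defined by Poisson equations on spheres, and we have no closed formulas for them.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:odd}}

After the dilation $x\mapsto x/Z$, the operator $Z^{-2}H$ becomes
\[
H_\eps=-\Delta-\frac1{|x^1|}-\frac1{|x^2|}+\frac\eps{|x^1-x^2|},\qquad\eps=1/Z .
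\]
Since $H_\eps\ge H_0$, its essential spectrum lies in $[-1/4,\infty)$. We restrict to the invariant subspace of functions with $\psi(-x)=-\psi(x)$. There, $-5/16$ is an isolated eigenvalue of $H_0$, with eigenfunctions
\[
\psi_{b,b'}=(b\cdot x^1)\,e^{-|x^1|/4-|x^2|/2}+(b'\cdot x^2)\,e^{-|x^1|/2-|x^2|/4},\qquad b,b'\in\mathbb C^3 .
\]
The perturbation is $H_0$-bounded, so the corresponding spectral projections converge in norm as $\eps\to0$ \cite[Section XII.2]{RS}. For small $\eps$ we can thus choose normalized odd eigenfunctions $\psi^\eps$ with eigenvalues $E_\eps\to-5/16$. Every sequence $\eps\to0$ has a subsequence along which $\psi^\eps\to\psi_{b,b'}$ in $L^2$, with $(b,b')\ne0$.

Let $G_\eps=-\frac12(|x^1|+|x^2|)+\frac\eps4|x^1-x^2|$, which is the rescaled $F_2$ near the origin. The function $u^\eps=e^{-G_\eps}\psi^\eps$ solves
\[
\Delta u^\eps+2\nabla G_\eps\cdot\nabla u^\eps+(|\nabla G_\eps|^2+E_\eps)u^\eps=0,
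\]
with uniformly bounded coefficients. By interior elliptic estimates, $(u^\eps)$ is bounded in $W^{2,p}_{\rm loc}$ for every $p<\infty$, and hence precompact in $C^1_{\rm loc}$. Along the subsequence,
\[
\nabla u^\eps(0)\to\nabla(e^{-G_0}\psi_{b,b'})(0)=(b,b')\ne0 .
\]
Hence $\nabla u^\eps(0)\ne0$ for all small $\eps$. Finally, $\psi^\eps(0)=0$ because $\psi^\eps$ is odd.\qed

\subsection{Proof of Lemma~\ref{lem:lip}}

Let $\Omega\subset Y_I$ be a ball, and let $G$ be the fundamental solution of $\Delta$ on $Y_I$. The function $q-G*(\mathbf 1_\Omega\Delta q)$ is harmonic in $\Omega$, and $\nabla G*(\mathbf 1_\Omega p_0)$ is bounded. For almost every $y\in\Omega$,
\[
\nabla G*\frac{\mathbf 1_\Omega p_a}{r_a}(y)=p_a(y)\,\nabla G*\frac{\mathbf 1_\Omega}{r_a}(y)+\int_\Omega\nabla G(y-y')\,\frac{p_a(y')-p_a(y)}{r_a(y')}\dd y' .
\]
The first term is locally bounded in $\Omega$, because $G*(\mathbf 1_\Omega/r_a)-r_a/(2\mu_a)$ is harmonic there. The second is bounded by $C\int_\Omega|y-y'|^{2-d_I}r_a(y')^{-1}\dd y'$. The integral of $1/r_a$ over any ball of radius $\varrho$ is at most $C\varrho^{d_I-1}$. So the shell $\varrho/2\le|y-y'|\le\varrho$ contributes at most $C\varrho$, and the sum over dyadic shells is bounded uniformly in $y$. Hence $\nabla q$ is locally bounded.\qed

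\subsection{Proof of Lemma~\ref{lem:harm}}

Write $\ball_j=2^{-j}\ball$ and $|g|_j=\|g(2^{-j}\,\cdot)\|_{L^2(\ball)}$. For $j\ge0$, let $v^j\in H^1_0(\ball_j)$ solve $\Delta v^j=\Delta v$ in $\ball_j$, and put $v^{-1}=v$. By hypothesis, $|v^j|_j\le C2^{-j\gamma}$. The function $g^j=v^{j-1}-v^j$ is harmonic in $\ball_j$, and $|g^j|_j\le C2^{-j\gamma}$.

Let $\kappa$ be the least element of $\N$ greater than $\gamma$. Let $h^j$ be the sum of the Taylor terms of $g^j$ at $0$ of degree less than $\kappa$. If $\gamma<0$, then $h^j=0$. Otherwise $\kappa-1<\gamma$. Homogeneous harmonic polynomials of different degrees are orthogonal on balls centred at $0$, so
\[
|g^j-h^j|_i\le2^{-(i-j)\kappa}|g^j|_j\quad(i\ge j),\qquad
|h^j|_i\le2^{(j-i)(\kappa-1)}|g^j|_j\quad(i\le j).
\]
The second bound with $i=0$ shows that $h=\sum_jh^j$ converges and that $|h|_0\le C$. On $\ball_i$ we have
\[
v-h=v^i+\sum_{j\le i}(g^j-h^j)-\sum_{j>i}h^j .
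\]
Summing the two geometric series gives $|v-h|_i\le C2^{-i\gamma}$ for all $i\in\N$. Hence $[v-h]_\gamma\le C$.\qed

\begin{thebibliography}{99}

\bibitem{ACN} B.~Ammann, C.~Carvalho, V.~Nistor, Regularity for eigenfunctions of Schr\"odinger operators, \emph{Lett. Math. Phys.} 101 (2012).

\bibitem{AMN} B.~Ammann, J.~Mougel, V.~Nistor, A regularity result for the bound states of $N$-body Schr\"odinger operators: blow-ups and Lie manifolds, arXiv:2012.13902.

\bibitem{Barron} A.~R.~Barron, Universal approximation bounds for superpositions of a sigmoidal function, \emph{IEEE Trans. Inform. Theory} 39 (1993).

\bibitem{Bony} J.-M.~Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, \emph{Ann. Sci. \'Ecole Norm. Sup.} 14 (1981).

\bibitem{Caf} L.~A.~Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, \emph{Ann. of Math.} 130 (1989).

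\bibitem{Ehr} V.~Ehrlacher, Cut-off Jastrow factors and spectral Barron regularity of Coulombic electronic wave functions, arXiv:2607.02492.

\bibitem{Fock} V.~A.~Fock, On the Schr\"odinger equation of the helium atom, \emph{Izv. Akad. Nauk SSSR Ser. Fiz.} 18 (1954).

\bibitem{FHHS02} S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, T.~\O.~S\o rensen, The electron density is smooth away from the nuclei, \emph{Comm. Math. Phys.} 228 (2002).

\bibitem{FHHS05} S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, T.~\O.~S\o rensen, Sharp regularity results for Coulombic many-electron wave functions, \emph{Comm. Math. Phys.} 255 (2005), 183--227.

\bibitem{FHHS09} S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, T.~\O.~S\o rensen, Analytic structure of many-body Coulombic wave functions, \emph{Comm. Math. Phys.} 289 (2009), 291--310.

\bibitem{FS} S.~Fournais, T.~\O.~S\o rensen, Estimates on derivatives of Coulombic wave functions and their electron densities, arXiv:1803.03495.

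\bibitem{Hairer} M.~Hairer, A theory of regularity structures, \emph{Invent. Math.} 198 (2014).

\bibitem{Hyl} E.~A.~Hylleraas, Neue Berechnung der Energie des Heliums im Grundzustande, sowie des tiefsten Terms von Ortho-Helium, \emph{Z. Phys.} 54 (1929).

\bibitem{Kato} T.~Kato, On the eigenfunctions of many-particle systems in quantum mechanics, \emph{Comm. Pure Appl. Math.} 10 (1957).

\bibitem{Kon} V.~A.~Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967).

\bibitem{MY} P.~Ming, H.~Yu, Sharp Barron regularity results for Coulombic many-electron wave functions, arXiv:2608.22252.

\bibitem{MYmixed} P.~Ming, H.~Yu, Sharp mixed spectral Barron regularity of Coulombic many-electron wave functions, arXiv:2609.00872.

\bibitem{Morgan} J.~D.~Morgan III, Convergence properties of Fock's expansion for S-state eigenfunctions of the helium atom, \emph{Theor. Chim. Acta} 69 (1986).

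\bibitem{Pfau} D.~Pfau, J.~S.~Spencer, A.~G.~D.~G.~Matthews, W.~M.~C.~Foulkes, Ab initio solution of the many-electron Schr\"odinger equation with deep neural networks, \emph{Phys. Rev. Research} 2 (2020).

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{Simon} B.~Simon, Schr\"odinger semigroups, \emph{Bull. Amer. Math. Soc.} 7 (1982).

\bibitem{Ys11} H.~Yserentant, The mixed regularity of electronic wave functions multiplied by explicit correlation factors, \emph{ESAIM Math. Model. Numer. Anal.} 45 (2011), 803--824.

\bibitem{Ys26} H.~Yserentant, The regularity of electronic wave functions in Barron spaces, \emph{ESAIM Math. Model. Numer. Anal.} 60 (2026), 689--699.

\end{thebibliography}

\end{document}
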